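\documentclass[]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{theorem}{section}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\def\ot{\otimes}
\newcommand{\Oi}[1]{O(#1^{-\infty})}
\newcommand{\proj}{|\psi\rangle\langle\psi|}

\title{A gap theorem for parent Hamiltonians of injective PEPS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{15A69, 82B20, 81Q10}

\begin{document}

\begin{abstract}
We prove that the parent Hamiltonian of a two-dimensional injective PEPS is gapped as soon as any local Hamiltonian, frustrated or not, has a bulk gap above that state. The two Hamiltonians then bound each other up to constant factors, and the PEPS is insensitive to its boundary conditions.
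\end{abstract}

\maketitle

\section{Introduction}

Fannes, Nachtergaele and Werner \cite{FNW} showed that an injective matrix product state is the unique ground state of a frustration-free parent Hamiltonian, and that this Hamiltonian is gapped. The quantum Wielandt inequality \cite{SPWC} bounds its range. For projected entangled pair states (PEPS), uniqueness still holds \cite{PVCW}, and Micha{\l}ek, Seynnaeve and Verstraete \cite{MSV} bounded the range in terms of the bond dimension. The gap, however, can fail, since an injective PEPS can be critical \cite{VWPC,PVCW}. How PEPS correspond to gapped ground states is therefore a basic question of the subject \cite{CGP}.

The most one can hope for is that the parent Hamiltonian is gapped whenever the state is a gapped ground state at all. We prove this for gaps in the bulk. A Hamiltonian has a \emph{bulk gap} if changing its ground state inside a ball costs a fixed amount of energy, whatever boundary terms are added outside the doubled ball (Definition \ref{def:bulk}). Our result, Theorem \ref{thm:main}, is the following.

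\emph{Let $\psi$ be an injective PEPS on the $L\times L$ torus, with parent Hamiltonian $H$. Suppose that some finite-range Hamiltonian $K$, with ground energy zero, has a bulk gap above $\psi$. Then $cK\le H\le CK$ with $c,C>0$ independent of $L$. In particular $H$ is gapped. Moreover, the influence of the boundary conditions of the PEPS decays faster than any power of the distance.}

The last property is known as local topological quantum order (LTQO) \cite{CMPS}. We assume neither translation invariance nor that $K$ is frustration-free. For states in the trivial phase, the hypothesis holds whenever the ordinary gap of $K$ is stable under small perturbations (Corollary \ref{cor:trivial}).

Earlier general criteria for a gapped parent Hamiltonian impose conditions on the tensors, such as closeness to an isometry \cite{SPC} or locality of the boundary states \cite{KLP}. In the other direction, Hastings \cite{Has} and Kitaev \cite{Kit} rewrite a gapped Hamiltonian as a sum of terms that annihilate the ground state, exactly or approximately, but the exact terms have infinite range. Sahay, von Keyserlingk, Verresen and Zhang \cite{SKVZ} showed, under additional assumptions, that certain deformed toric code states have no gapped local Hamiltonian. We know of no earlier theorem that transfers a gap from a general frustrated Hamiltonian to the parent Hamiltonian of a PEPS.

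Injectivity allows one to write $K$ as a sum of local, \emph{non-Hermitian} operators that annihilate $\psi$. This is a form of the local characterization of eigenstates due to Garre Rubio, Moln\'ar, Schuch and Verstraete \cite{GMSV}; such decompositions are also studied in \cite{GMM}. The new step is to cut this sum off smoothly. The resulting operator annihilates the PEPS with any boundary condition, while its Hermitian part is $K$ plus boundary terms. In two dimensions, as in the Mermin--Wagner argument, the cutoff can be made to cost less energy than one excitation. Hence no boundary condition can create an excitation in the bulk.

The result has two limits. The proof does not extend to three dimensions. Also, a bulk gap is a stronger hypothesis than a gap on the torus alone, from which we only obtain a gap of order $L^{-2}$ for $H$ (Remark \ref{rem:plain}).

\section{PEPS and parent Hamiltonians}

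Let $\Lambda=(\mathbb Z/L\mathbb Z)^2$, $L\ge3$, be the square grid on the torus. We use the $\ell^\infty$ distance and write $B(x,r)$ for closed balls. Each edge $e$ carries a finite-dimensional Hilbert space $V_e$ and a maximally entangled unit vector $\omega_e\in V_e\ot V_e$. Each vertex $v$ carries a finite-dimensional physical space $W_v$ and a linear map $\phi_v:\bigotimes_{e\ni v}V_e\to W_v$. The PEPS is the unit vector
\[
\psi\ \propto\ \Big(\bigotimes_v\phi_v\Big)\bigotimes_e\omega_e .
\]
We assume that it is \emph{injective}: every $\phi_v$ is injective, and $\|\phi_v\|\,\|\phi_v^+\|\le\kappa$, where $\phi_v^+$ is the Moore--Penrose inverse. A tensor with an injective region in the sense of \cite{MSV} takes this form after blocking. By the main theorem of \cite{MSV}, the size of the blocks is bounded in terms of the bond dimension.

For a state $\sigma$, pure or mixed, we write $\sigma(a)$ for expectations and $\sigma_X$ for the reduced density matrix on $X\subseteq\Lambda$.

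\begin{definition}
Let $P_X$ be the projection onto the support of $\psi_X$, extended by the identity outside $X$, and let $Q_X=1-P_X$. The \emph{parent Hamiltonian} is $H=\sum_eQ_e$, where $e$ runs over pairs of vertices joined by an edge.
\end{definition}

For $X=B(x,r)$ we write $P_{x,r}$ and $Q_{x,r}$. If $a$ is supported in $X$ and $a\psi=0$, then $aP_X=0$. In particular $P_Y\le P_X$ for $X\subseteq Y$.

A \emph{local Hamiltonian} is a sum $K=\sum_xK_x$ of Hermitian terms, with $K_x$ supported in $B(x,r_0)$ and $\|K_x\|\le J$.

\begin{example}
Suppose $\psi$ is invariant under a symmetry with generator $\sum_xS^z_x$. Then $H+t\sum_xS^z_x$ annihilates $\psi$ for every $t$, although in general the terms $S^z_x$ do not. The Hamiltonians we wish to compare with $H$ include these.
\end{example}

For a vertex $v$ and an edge $e=\{v,w\}$, put
\[
q_v=1-\phi_v\phi_v^+,\qquad
q_e=(\phi_v\ot\phi_w)\big(1-|\omega_e\rangle\langle\omega_e|\big)(\phi_v^+\ot\phi_w^+).
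\]
Since $\phi_v^+\phi_v=1$, these operators $q_i$ are commuting idempotents. Their norms are at most $\kappa^2$, and their joint kernel is $\mathbb C\psi$. Injectivity will only be used through the next lemma. Its second part is a version of the result of \cite{GMSV}, and we include a proof in the generality we need.

\begin{lemma}\label{lem:alg}
\begin{enumerate}
\item For $r\ge1$ we have $Q_{x,r}\le C(r,\kappa)\sum_{e\subseteq B(x,r)}Q_e$.
\item If $K$ is a local Hamiltonian with $K\psi=0$, then $K=\sum_xu_x$, where $u_x\psi=0$ and $u_x$ is supported in $B(x,r_1)$. Here $r_1$ and $\|u_x\|$ are bounded in terms of $r_0,J,\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $X=B(x,r)$, and let $\pi$ be the product of the $1-q_i$ over the vertices and edges contained in $X$. The range of $\pi$ consists of the PEPS on $X$ with arbitrary boundary conditions. As the maps $\phi_v$ outside $X$ are injective, this is the range of $P_X$. Hence
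\[
\|Q_X\xi\|\le\|(1-\pi)\xi\|\le C\sum_{i\subseteq X}\|q_i\xi\|
\]
for every vector $\xi$. Each of these $q_i$ is supported in an edge $e\subseteq X$, and so $q_i=q_iQ_e$.

(2) Let $I_x$ be the set of vertices and edges that meet $B(x,r_0)$. For $S\subseteq I_x$ put
\[
c_{x,S}=\prod_{i\in S}q_i\prod_{i\in I_x\setminus S}(1-q_i)\;K_x ,
\]
so that $K_x=\sum_Sc_{x,S}$. The vector $c_{x,S}\psi$ is fixed by $q_i$ for $i\in S$ and killed by all other $q_i$, including those with $i\notin I_x$. Joint eigenspaces are linearly independent. Thus $K\psi=0$ implies that, for every $S$, the operator $C_S=\sum_{x:\,I_x\supseteq S}c_{x,S}$ kills $\psi$.

For $S\ne\emptyset$, this sum has boundedly many terms, all supported near $S$. For $S=\emptyset$ we have $c_{x,\emptyset}\psi=\lambda_x\psi$ with $\sum_x\lambda_x=0$. Therefore
\[
K=\sum_{S\neq\emptyset}C_S+\sum_x(c_{x,\emptyset}-\lambda_x),
\]
and it remains to assign each summand to a nearby vertex.
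\end{proof}

\section{Main theorem}

We fix a local Hamiltonian $K$ with $K\psi=0$. For a state $\sigma$ and a region $X$, define the \emph{fidelity} with $\psi$ and the \emph{excess energy} by
\[
F_X(\sigma)=\big\|\sigma_X^{1/2}\psi_X^{1/2}\big\|_1^2,\qquad
e_X(\sigma)=\sigma(K)-\min\{\tau(K):\tau_{X^c}=\sigma_{X^c}\},
\]
where $\tau$ runs over states. The excess energy is nonnegative and increases with $X$.

We write $\Oi r$ for a quantity of size at most $C_p(1+r)^{-p}$ for every $p$. Constants may depend on $\kappa,r_0,J$ and on the data $\gamma,\varepsilon$ of the next definition. They never depend on $L$ or on a position in the grid.

\begin{definition}\label{def:bulk}
We say that $K$ has a \emph{bulk gap} $\gamma>0$ above $\psi$ if $K\ge\gamma(1-\proj)$ and there is a function $\varepsilon(r)=\Oi r$ such that
\begin{equation}\label{eq:bulk}
\gamma\big(1-F_{B(x,r)}(\sigma)\big)\le e_{B(x,2r)}(\sigma)+\varepsilon(r)
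\end{equation}
for all $x$, $r$ and all states $\sigma$.
\end{definition}

\begin{remark}
The first condition is the usual gap. It is the inequality \eqref{eq:bulk} for the whole torus, without an error term. Let $E(\cdot)$ denote the lowest eigenvalue. If $W$ is any Hermitian operator supported outside $B(x,2r)$, then \eqref{eq:bulk} gives
\begin{equation}\label{eq:bulkW}
\sigma(K+W)\ge E(K+W)+\gamma\big(1-F_{B(x,r)}(\sigma)\big)-\varepsilon(r).
\end{equation}
Gapless edge modes are allowed. For ground states $\sigma$ of $K+W$, this is stability against large distant perturbations, of the kind studied in \cite{HTW,BDDF}.
\end{remark}

Until Theorem \ref{thm:main} is proved, we assume that $K$ has a bulk gap $\gamma$ above $\psi$.

\begin{lemma}\label{lem:uhl}
Let $b$ be Hermitian with $b\psi=0$, and suppose $b$ is within $\eta$ in norm of an operator supported in $X$. Then
\[
|\sigma(b)|\le\|b\|\,(1-F_X(\sigma))+6\eta
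\]
for every state $\sigma$. If $b\zeta$ is a unit vector, then $F_X(b\zeta)\le4\eta^2\|\zeta\|^2$.
\end{lemma}

\begin{proof}
Every purification $\hat\psi$ of $\psi_X$ satisfies $\|b\hat\psi\|\le2\eta$. By Uhlmann's theorem, a purification of $\sigma$ can be written as $\sqrt{F}\hat\psi+\xi$, where $F=F_X(\sigma)$ and $\|\xi\|^2=1-F$. Expanding $\sigma(b)$ gives the first claim. The second follows from $|\langle\hat\psi,b\zeta\ot0\rangle|\le2\eta\|\zeta\|$, where $0$ is a unit vector of the purifying system.
\end{proof}

A uniformly bounded family $(a_x)_{x\in\Lambda}$ is \emph{almost local} if $a_x$ is within $\Oi r$ of an operator supported in $B(x,r)$, for every $r$. For two such families, $\|[a_x,b_y]\|=\Oi{\dist(x,y)}$. We use a standard consequence of the Lieb--Robinson bound \cite{BMNS,NSY}: if $(a_x)$ is almost local and $w(t)=\Oi{|t|}$, then the family $\int w(t)e^{itK}a_xe^{-itK}dt$ is almost local.

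Choose a real even Schwartz function $w$ with $\int w=1$ whose Fourier transform vanishes outside $(-\gamma,\gamma)$. Let $\tilde w$ be the odd function equal to $-\int_t^\infty w$ for $t>0$. Following \cite{Has,Kit}, put
\[
\mathcal Ja=\int w(t)e^{itK}ae^{-itK}dt,\qquad
\mathcal Ia=\int\tilde w(t)e^{itK}ae^{-itK}dt .
\]
Both maps preserve Hermiticity, and integration by parts gives
\begin{equation}\label{eq:split}
a=\mathcal Ja+i[K,\mathcal Ia].
\end{equation}
If $\psi(a)=0$, then $(\mathcal Ja)\psi=0$ by the gap. With $u_x$ from Lemma \ref{lem:alg}, define
\[
h_x=\tfrac12(u_x+u_x^*),\qquad k_x=\mathcal Jh_x,\qquad m_x=\mathcal Ih_x .
\]
These families are Hermitian and almost local, and
\[
\sum_xh_x=\sum_xk_x=K,\qquad\sum_xm_x=0,\qquad k_x\psi=0 .
\]

We now introduce the cutoff. Fix a centre $o$, a large radius $r$ and an exponent $0<\beta\le\frac12$. Write $|y|=\dist(o,y)$ and $s_y=r+|y|$, and set
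\[
f_y=\exp\Big(1-\big(\max\{|y|,r\}/r\big)^\beta\Big),\qquad
\theta_y=\frac{\beta}{s_y}\Big(\frac{s_y}r\Big)^\beta\le s_y^{-1/2}.
\]
Thus $0<f\le1$, and $f=1$ on $B(o,r)$. The mean value theorem gives
\begin{equation}\label{eq:slow}
|f_z-f_y|\le Cf_y\theta_y\dist(y,z)\qquad\text{if }\dist(y,z)\le s_y^{1/4}.
\end{equation}
At most $8s$ vertices have $s_y=s$, and they satisfy $f_y\le e^{1-t/2}$ with $t=(s/r)^\beta$. Hence
\begin{equation}\label{eq:cap}
\sum_yf_y\theta_y^2\le C\beta^2\int_r^\infty t^2e^{-t/2}\,\frac{ds}s
=C\beta\int_1^\infty te^{-t/2}dt\le C'\beta .
\end{equation}
The constants in \eqref{eq:slow} and \eqref{eq:cap} are absolute. Inequality \eqref{eq:cap} is where we need dimension two. For fixed $\beta$ and $\delta>0$ we also have
\begin{equation}\label{eq:tail}
\sum_yf_y=O(r^2),\qquad\sum_{|y|\ge R/2}f_y=\Oi R\quad\text{for }R\ge r^{1+\delta}.
\end{equation}
Finally, if $(a_y)$ and $(b_z)$ are almost local, then
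\begin{equation}\label{eq:grad}
\sum_z(f_z-f_y)\,i[a_y,b_z]=f_y\theta_yc_y+\Oi{s_y},
\end{equation}
where $f_y\theta_yc_y$ is the part of the sum with $\dist(y,z)\le s_y^{1/4}$. By \eqref{eq:slow}, the family $(c_y)$ is almost local with bounds independent of $r$ and $\beta$. Errors of size $\Oi{s_y}$ sum over $y$ to $\Oi r$.

Our first estimate says that the cutoff does not destroy the positivity of $\sum k_y$.

\begin{lemma}\label{lem:pos}
Let $(b_y)$ be an almost local family of Hermitian operators with $b_y\psi=0$. Then
\[
M:=\sum_yf_y\big(k_y+s_y^{-1/4}b_y\big)\ge-\Oi r .
\]
\end{lemma}

\begin{proof}
Let $\Phi$ be a ground state of $M$. Fix a vertex $y$ and an integer $n$, and take $r$ large in terms of $n$. Put $s=s_y$ and $\rho=s^{1/16}$. For $j\le n$, let $X_j=B(y,4j\rho)$ and $e_j=e_{X_j}(\Phi)$. We can write
\[
M=f_yK+\sum_zt_z,\qquad t_z=(f_z-f_y)k_z+f_zs_z^{-1/4}b_z .
\]
For $j<n$, let $\tau$ attain the minimum in the definition of $e_j$. Then
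\[
0\le\tau(M)-\Phi(M)=-f_ye_j+\sum_z\big(\tau(t_z)-\Phi(t_z)\big).
\]
The states $\tau$ and $\Phi$ agree outside $X_j$. So the vertices $z$ with $\dist(y,z)>(4j+1)\rho$ contribute $\Oi\rho$ in total.

For the remaining $z$ we have $B(z,2\rho)\subseteq X_{j+1}$, and $\|t_z\|\le Cf_ys^{-1/4}$ by \eqref{eq:slow}. Moreover $e_{X_{j+1}}(\tau)\le e_{j+1}$, because $\tau$ agrees with $\Phi$ outside $X_{j+1}$ and $\tau(K)\le\Phi(K)$. Lemma \ref{lem:uhl} and \eqref{eq:bulk}, applied on $B(z,\rho)$, give
\[
|\tau(t_z)|+|\Phi(t_z)|\le Cf_ys^{-1/4}e_{j+1}+\Oi\rho .
\]
There are at most $C_ns^{1/8}$ such vertices, so
\[
f_ye_j\le C_ns^{-1/8}f_ye_{j+1}+\Oi s .
\]
Since $K$ is local, $e_n\le C_ns^{1/8}$. Iterating, we get $f_ye_1=O(s^{-(n-2)/8})$. As $n$ is arbitrary, $f_ye_1=\Oi s$.

One more application of Lemma \ref{lem:uhl} and \eqref{eq:bulk}, now on $B(y,\rho)$, gives
\[
f_y\big(|\Phi(k_y)|+|\Phi(b_y)|\big)=\Oi{s_y}.
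\]
Summing over $y$ shows that $\Phi(M)=\Oi r$.
\end{proof}

For the terms $h_y$ the cutoff does cost energy, but the cost can be made smaller than the gap.

\begin{lemma}\label{lem:acc}
If $\beta$ is small enough, then $\sum_yf_yh_y\ge-\gamma/2$ for all large $r$.
\end{lemma}

\begin{proof}
Put $T=\sum_yf_yh_y$. By \eqref{eq:split}, the identities $\sum k_y=K$ and $\sum m_z=0$, and \eqref{eq:grad},
\[
T-\sum_yf_yk_y=\sum_{y,z}(f_z-f_y)\,i[k_y,m_z]=\sum_yf_y\theta_yc_y+\Oi r .
\]
Here $c_y$ is Hermitian, and $\psi(c_y)=0$ because $k_y\psi=0$. Applying \eqref{eq:split} to $c_y$ gives
\[
T=\sum_yf_y(k_y+\theta_y\mathcal Jc_y)+\sum_yf_y\theta_y\,i[K,\mathcal Ic_y]+\Oi r .
\]
The first sum is at least $-\Oi r$, by Lemma \ref{lem:pos} with $b_y=s_y^{1/4}\theta_y\mathcal Jc_y$.

To bound the second sum, let $\Phi$ be a ground state of $T$. Then
\[
0=\Phi([T,\mathcal Ic_y])=f_y\Phi([K,\mathcal Ic_y])+\sum_z(f_z-f_y)\Phi([h_z,\mathcal Ic_y]).
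\]
By \eqref{eq:grad}, it follows that $f_y|\Phi([K,\mathcal Ic_y])|\le Cf_y\theta_y+\Oi{s_y}$, with $C$ independent of $\beta$. Now \eqref{eq:cap} yields
\[
E(T)\ge-C\sum_yf_y\theta_y^2-\Oi r\ge-C'\beta-\Oi r,
\]
with $C'$ independent of $\beta$.
\end{proof}

From now on we fix such a $\beta$. The operator $G_{o,r}=\sum_yf_yk_y$ measures the energy near $o$.

\begin{lemma}\label{lem:G}
The operator $G=G_{o,r}$ has the following properties.
\begin{enumerate}
\item $G\psi=0$, $\|G\|=O(r^2)$ and $G\ge-\Oi r$. For fixed $\delta>0$ and $R\ge r^{1+\delta}$, it is within $\Oi R$ of an operator supported in $B(o,R)$.
\item $\gamma\big(1-F_{B(o,r/4)}(\sigma)\big)\le\sigma(G)+\Oi r$ for every state $\sigma$.
\item $\pm i[K,G]\le r^{-1/4}G+\Oi r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{eq:tail} and Lemma \ref{lem:pos}.

For (2), write $G=K+\sum_{|y|>r}(f_y-1)k_y$. Replace each $k_y$ in this sum by a Hermitian approximation supported in $B(y,|y|/2)$. This gives $G=K+W+\Oi r$, with $W$ supported outside $B(o,r/2)$. By (1), $E(K+W)\ge-\Oi r$, so \eqref{eq:bulkW} proves the claim.

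For (3), we have by \eqref{eq:grad}
\[
2i[K,G]=\sum_{y,z}(f_z-f_y)\,i[k_y,k_z]=\sum_yf_y\theta_yc_y+\Oi r ,
\]
where $c_y$ is Hermitian and $c_y\psi=0$. Since $r^{1/4}\theta_y\le s_y^{-1/4}$, Lemma \ref{lem:pos} shows that $G\mp r^{1/4}i[K,G]\ge-\Oi r$.
\end{proof}

The next lemma is the central step: boundary conditions of the PEPS cannot reach the bulk.

\begin{lemma}\label{lem:ltqo}
If $\sigma(P_{o,R})=1$, then $\|\sigma_B-\psi_B\|_1=\Oi R$ for $B=B(o,\sqrt R)$.
\end{lemma}

\begin{proof}
We first prove a weaker estimate. Fix $\delta>0$, let $r$ be large, and put $r'=r^{1+\delta}$ and $r''=(r')^{1+\delta}$. Let $\chi$ be a unit vector in the range of $P_{o,r''}$. Write $f'$ for the cutoff of radius $r'$, and set
\[
A=\sum_yf'_yu_y,\qquad G=G_{o,r},\qquad S=(1+G)^{-1},\qquad\xi=\chi-S\chi=GS\chi .
\]
By Lemma \ref{lem:G}(1), $\|S\|\le2$. We will show that $\xi$ is small.

We have $u_y\chi=0$ whenever $|y|\le r''-r_1$. So $\|A\chi\|=\Oi r$ by \eqref{eq:tail}. Next, $A-K=\sum_{|y|>r'}(f'_y-1)u_y$, and for these $y$ Lemma \ref{lem:G}(1) gives $\|[u_y,G]\|=\Oi{|y|}$. Thus $[A,G]=[K,G]+\Oi r$. Multiplying Lemma \ref{lem:G}(3) by $S$ on both sides gives $\|S[K,G]S\|\le Cr^{-1/4}$. Since $A\xi=(1-S)A\chi+S[A,G]S\chi$, we obtain
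\begin{equation}\label{eq:up}
\|A\xi\|\le Cr^{-1/4}.
\end{equation}

Suppose that $\|\xi\|>r^{-1/4}$. Then $\xi/\|\xi\|=G\zeta$ with $\|\zeta\|\le2r^{1/4}$. By Lemmas \ref{lem:uhl} and \ref{lem:G}(1), this unit vector has fidelity $\Oi r$ with $\psi$ on $B(o,r'/4)$. The Hermitian part of $A$ is $\sum_yf'_yh_y=K+W$, where $W$ is supported outside $B(o,r'/2)$. By \eqref{eq:bulkW} and Lemma \ref{lem:acc},
\[
\re\langle\xi,A\xi\rangle\ge\big(-\tfrac\gamma2+\gamma-\Oi r\big)\|\xi\|^2\ge\tfrac\gamma4\|\xi\|^2 .
\]
Together with \eqref{eq:up}, this shows that $\|\xi\|\le Cr^{-1/4}$ in all cases.

The unit vector $\chi'=S\chi/\|S\chi\|$ is therefore within $Cr^{-1/4}$ of $\chi$, and
\[
\chi'(G)=\langle S\chi,\xi\rangle/\|S\chi\|^2\le Cr^{-1/4}.
\]
Apply Lemma \ref{lem:G}(2) and the inequality $\|\tau_X-\psi_X\|_1\le2\sqrt{1-F_X(\tau)}$. We find that $\chi$ and $\psi$ differ by at most $Cr^{-1/8}$ in trace norm on $B(o,r/4)$.

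Write $\Delta_\sigma(\rho)=\|\sigma_{B(o,\rho)}-\psi_{B(o,\rho)}\|_1$. Since $\delta$ was arbitrary, convexity gives the following. For every $\delta>0$ and all large $\rho$,
\begin{equation}\label{eq:one}
\sigma(P_{o,\rho^{1+\delta}})=1\quad\Longrightarrow\quad\Delta_\sigma(\rho)\le\rho^{-1/9}.
\end{equation}

This estimate can be iterated. Let $\sigma$ be as in \eqref{eq:one}. On $B(o,\rho^{1+\delta})$, the difference of $\sigma$ and $\psi$ equals $\frac12\Delta_\sigma(\rho^{1+\delta})(\tau_+-\tau_-)$, where the states $\tau_\pm$ are again supported in $P_{o,\rho^{1+\delta}}$. Applying \eqref{eq:one} to any extensions of $\tau_\pm$ to $\Lambda$, we get
\[
\Delta_\sigma(\rho)\le\rho^{-1/9}\Delta_\sigma(\rho^{1+\delta}).
\]
Given $n$, choose $\delta$ with $(1+\delta)^n=2$, and use this inequality $n$ times between the radii $\sqrt R$ and $R$. This is allowed because $P_{o,R}\le P_{o,\rho}$ for $\rho\le R$. For large $R$ we obtain $\Delta_\sigma(\sqrt R)\le2R^{-n/18}$.
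\end{proof}

To pass from errors in norm to operator inequalities, we use a decomposition into shells, as in proofs of gap stability \cite{MZ}.

\begin{lemma}\label{lem:shell}
Let $\Pi_1\ge\Pi_2\ge\cdots$ be projections that eventually equal $\proj$, and let $\nu(R)=\Oi R$ be nonincreasing. Suppose $b$ is Hermitian, $b\psi=0$, and $\|b\Pi_R\|\le\nu(R)$ for $R\ge R_0$. Then
\[
\pm\big(b-(1-\Pi_{R_0})b(1-\Pi_{R_0})\big)\le\sum_{R\ge R_0}\nu'(R)(1-\Pi_R),
\]
where $\nu'(R)=\sum_{R'\ge1}\nu(\max\{R,R'\}-1)=\Oi R$.
\end{lemma}

\begin{proof}
Put $D_{R_0}=1-\Pi_{R_0}$, and $D_R=\Pi_{R-1}-\Pi_R$ for $R>R_0$. The operator in parentheses is the sum of $D_RbD_{R'}$ over $(R,R')\ne(R_0,R_0)$. Each term has norm at most $\nu(\max\{R,R'\}-1)$. Now use $2\|D_R\xi\|\|D_{R'}\xi\|\le\|D_R\xi\|^2+\|D_{R'}\xi\|^2$ and $D_R\le1-\Pi_R$.
\end{proof}

We can now compare the two Hamiltonians.

\begin{theorem}\label{thm:main}
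Let $\psi$ be an injective PEPS on the $L\times L$ torus, with parent Hamiltonian $H$. Suppose that a local Hamiltonian $K$ with $K\psi=0$ has a bulk gap $\gamma$ above $\psi$. Then there are constants $c,C>0$, depending only on $\kappa,r_0,J,\gamma,\varepsilon$, such that
\[
cK\le H\le CK .
\]
In particular, the gap of $H$ is at least $c\gamma$. Moreover $H$ satisfies LTQO: every state annihilated by the terms of $H$ inside $B(x,R)$ agrees with $\psi$ on $B(x,\sqrt R)$ up to $\Oi R$ in trace norm.
\end{theorem}

\begin{proof}
The last claim follows from Lemmas \ref{lem:alg}(1) and \ref{lem:ltqo}. For the comparison, put $N_R=\sum_xQ_{x,R}$ for integers $R\ge1$. These operators increase with $R$. Below, $\mu(R)=\Oi R$ denotes a positive function chosen large enough for both \eqref{eq:KN} and \eqref{eq:NK}.

The operator $k_x$ is within $\Oi R$ of an operator $k'$ supported in $B(x,\sqrt R)$. Applying Lemma \ref{lem:ltqo} to the observable $k'^*k'$ gives $\|k_xP_{x,R}\|=\Oi R$. We use Lemma \ref{lem:shell} with $R_0=1$ and sum over $x$, which gives
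\begin{equation}\label{eq:KN}
K\le\sum_{R\ge1}\mu(R)N_R .
\end{equation}

Next let $\rho$ be a large integer and $G=G_{x,4\rho}$. Lemma \ref{lem:uhl} for $b=Q_{x,\rho}$ and Lemma \ref{lem:G}(2) give $\gamma Q_{x,\rho}\le G+\Oi\rho$. Multiply on both sides by the projection $Q'=Q_{x,\rho^4}\ge Q_{x,\rho}$. Then
\[
\gamma Q_{x,\rho}\le Q'GQ'+\Oi\rho\,Q' .
\]
By Lemma \ref{lem:G}(1), the argument used for $k_x$ shows that $\|GP_{x,R}\|=\Oi R$ for $R\ge\rho^4$, uniformly in $\rho$. So Lemma \ref{lem:shell} with $R_0=\rho^4$ yields
\[
Q_{x,\rho}\le\gamma^{-1}G+\sum_{R\ge\rho^4}\mu(R)Q_{x,R}.
\]
The cutoff depends only on the distance to its centre. Hence $\sum_xG_{x,4\rho}$ is a multiple of $K$, with coefficient $O(\rho^2)$ by \eqref{eq:tail}. Summing over $x$, we obtain
\begin{equation}\label{eq:NK}
N_\rho\le C\rho^2K+\sum_{R\ge\rho}\mu(R)N_R .
\end{equation}

Let $Z=\sum_{R\ge\rho_0}\mu(R)N_R$. Multiply \eqref{eq:NK} by $\mu(\rho)$ and sum over $\rho\ge\rho_0$:
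\[
Z\le C\Big(\sum_{\rho\ge\rho_0}\rho^2\mu(\rho)\Big)K+\Big(\sum_{\rho\ge\rho_0}\mu(\rho)\Big)Z .
\]
For a sufficiently large constant $\rho_0$, it follows that $Z\le K/2$. Then \eqref{eq:KN} gives $K\le CN_{\rho_0}$, and \eqref{eq:NK} gives $N_{\rho_0}\le CK$. Finally, $H\le2N_{\rho_0}$, and $N_{\rho_0}\le CH$ by Lemma \ref{lem:alg}(1).
\end{proof}

In particular, the frustration of $K$ can be removed without a phase transition.

\begin{corollary}
In the setting of Theorem \ref{thm:main}, the Hamiltonians $(1-t)K+tH$, $0\le t\le1$, all have the unique ground state $\psi$ and a gap of at least $\min\{1,c\}\gamma$. \qed
\end{corollary}

For states in the trivial phase, the bulk gap can be replaced by a condition on the torus alone. We say that $\psi$ is \emph{in the trivial phase} if $\psi=U\bigotimes_x|0\rangle_x$, where $U$ is the time-one evolution of a time-dependent Hamiltonian with uniformly almost local terms. Put $n_x=U(1-|0\rangle\langle0|_x)U^*$. We call a local Hamiltonian $K$ with $K\psi=0$ \emph{stable} if
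\[
K\ge\lambda\sum_xn_x
\]
for some $\lambda>0$ independent of $L$. This says that $\psi$ is still a ground state of $K-\lambda\sum_xn_x$. Since $\psi$ is an eigenvector for every $\lambda$, the condition holds whenever $\psi$ is the unique ground state of $K$ and the gap stays open along this one small perturbation.

\begin{corollary}\label{cor:trivial}
Let $\psi$ be an injective PEPS in the trivial phase. Then $\psi$ has a stable local Hamiltonian if and only if its parent Hamiltonian is stable. In that case the parent Hamiltonian is gapped and satisfies LTQO.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, it suffices to show that a stable $K$ has a bulk gap $\lambda/2$. The $n_x$ are commuting projections with joint kernel $\mathbb C\psi$, so $K\ge\lambda(1-\proj)$. This is all that was needed to construct the $k_y$. It remains to prove \eqref{eq:bulk} at a centre $o$ for large $r$.

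We use the Lieb--Robinson bound for $U$ in the following form \cite{NSY}. Conjugation by $U^{\pm1}$ preserves almost locality. Moreover, let $a$ be supported in $B(o,\alpha r)$, possibly together with an auxiliary system, and let $\alpha'>\alpha$. Then $UaU^*$ and $U^*aU$ change by $\Oi r\|a\|$ when the generator of $U$ is truncated to $B(o,\alpha'r)$.

For a region $X$, consider the unital completely positive map
\[
\mathcal R_X(a)=U\big(\langle0|_XU^*aU|0\rangle_X\ot1_X\big)U^* .
\]
It describes a reset of $X$ to the ground state. Take $X=B(o,\ell)$ and put
\[
d_y=k_y-\mathcal R_X(k_y)-\mathcal R_{X^c}(k_y).
\]
This family is Hermitian and almost local, and $d_y\psi=0$. If $y$ is far from the boundary of $X$, then one of the two maps almost fixes $k_y$, and the other sends it close to $\psi(k_y)=0$. So $\|d_y\|=\Oi{\big||y|-\ell\big|}$.

Let $\Pi_{y,R}=\prod_{z\in B(y,R)}(1-n_z)$. Then $\|d_y\Pi_{y,R}\|$ is bounded both by $\|d_y\|$ and by $\Oi R$, hence by their geometric mean. We apply Lemma \ref{lem:shell}, use $1-\Pi_{y,R}\le\sum_{z\in B(y,R)}n_z$, and sum over $y$. For some $\mu(j)=\Oi{|j|}$ this gives
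\[
\pm\sum_yd_y\le\sum_z\mu(|z|-\ell)\,n_z .
\]
Stability implies $\mathcal R_{X^c}(K)\ge\lambda\sum_{z\in X}n_z$. Therefore
\begin{equation}\label{eq:reset}
K-\mathcal R_X(K)\ge\lambda\sum_{|z|\le\ell}n_z-\sum_z\mu(|z|-\ell)\,n_z .
\end{equation}

The reset is implemented by a swap with an auxiliary system, conjugated by $U$. For $\ell\le7r/4$, truncating the generator of $U$ turns it into a channel on $B(o,2r)$. This changes $\mathcal R_X(K_y)$ by $\Oi{s_y}$, and hence $\mathcal R_X(K)$ by $\Oi r$. So in any state $\sigma$, the left side of \eqref{eq:reset} has expectation at most $e_{B(o,2r)}(\sigma)+\Oi r$.

We now average over $\ell$. Put $\ell_0=\lceil3r/2\rceil$ and $t=1-r^{-1/2}$. Use the weights $p_\ell=(1-t)t^{\ell-\ell_0}$ for $\ell_0\le\ell\le7r/4$, whose sum is at most one. With $g_z=t^{\max\{|z|-\ell_0,0\}}$ we have
\[
\sum_{\ell\ge|z|}p_\ell=g_z-\Oi{s_z},\qquad
\sum_\ell p_\ell\,\mu(|z|-\ell)\le Cr^{-1/2}g_z+\Oi{s_z}.
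\]
For the second bound, split the sum at $\big||z|-\ell\big|=\sqrt r$. For large $r$ we conclude that
\[
e_{B(o,2r)}(\sigma)+\Oi r\ \ge\ \frac\lambda2\sum_zg_z\,\sigma(n_z)\ \ge\ \frac\lambda2\,\sigma(1-\Pi_{o,\ell_0}).
\]
Every state supported in $\Pi_{o,\ell_0}$ agrees with $\psi$ on $B(o,r)$ up to $\Oi r$. Projecting a purification of $\sigma$ with $\Pi_{o,\ell_0}$ and using Uhlmann's theorem, we get $F_{B(o,r)}(\sigma)\ge\sigma(\Pi_{o,\ell_0})-\Oi r$. This proves \eqref{eq:bulk}.
\end{proof}

\begin{remark}\label{rem:plain}
Suppose only that $K\psi=0$ and $K\ge\gamma(1-\proj)$. For a unit vector $\xi\perp\psi$, Lemma \ref{lem:alg} gives
\[
\gamma\le\|K\xi\|\le\sum_x\|u_x\xi\|\le CL\,\langle\xi,H\xi\rangle^{1/2}.
\]
So the gap of $H$ is at least a constant times $L^{-2}$. We do not know whether this weaker hypothesis already forces a gap independent of $L$.
\end{remark}

\begin{thebibliography}{99}

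\bibitem{BDDF} S.~Bachmann, W.~De Roeck, B.~Donvil and M.~Fraas, \emph{Stability of invertible, frustration-free ground states against large perturbations}, arXiv:2110.11194.

\bibitem{BMNS} S.~Bachmann, S.~Michalakis, B.~Nachtergaele and R.~Sims, \emph{Automorphic equivalence within gapped phases of quantum lattice systems}, Comm. Math. Phys. 309 (2012).

\bibitem{CGP} J.~I. Cirac, J.~Garre-Rubio and D.~P\'erez-Garc\'ia, \emph{Mathematical open problems in projected entangled pair states}, arXiv:1903.09439.

\bibitem{CMPS} J.~I. Cirac, S.~Michalakis, D.~P\'erez-Garc\'ia and N.~Schuch, \emph{Robustness in projected entangled pair states}, arXiv:1306.4003.

\bibitem{FNW} M.~Fannes, B.~Nachtergaele and R.~F. Werner, \emph{Finitely correlated states on quantum spin chains}, Comm. Math. Phys. 144 (1992).

\bibitem{GMSV} J.~Garre Rubio, A.~Moln\'ar, N.~Schuch and F.~Verstraete, \emph{The local characterization of global tensor network eigenstates}, arXiv:2603.28349.

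\bibitem{GMM} L.~Gioia, S.~Moudgalya and O.~I. Motrunich, \emph{Distinct types of parent Hamiltonians for quantum states: insights from the $W$ state as a quantum many-body scar}, arXiv:2510.24713.

\bibitem{Has} M.~B. Hastings, \emph{Solving gapped Hamiltonians locally}, Phys. Rev. B 73 (2006).

\bibitem{HTW} J.~Henheik, S.~Teufel and T.~Wessel, \emph{Local stability of ground states in locally gapped and weakly interacting quantum spin systems}, Lett. Math. Phys. 112 (2022).

\bibitem{KLP} M.~J. Kastoryano, A.~Lucia and D.~P\'erez-Garc\'ia, \emph{Locality at the boundary implies gap in the bulk for 2D PEPS}, Comm. Math. Phys. 366 (2019).

\bibitem{Kit} A.~Kitaev, \emph{Anyons in an exactly solved model and beyond}, Ann. Physics 321 (2006), Appendix D.

\bibitem{MZ} S.~Michalakis and J.~P. Zwolak, \emph{Stability of frustration-free Hamiltonians}, Comm. Math. Phys. 322 (2013).

\bibitem{MSV} M.~Micha{\l}ek, T.~Seynnaeve and F.~Verstraete, \emph{A tensor version of the quantum Wielandt theorem}, SIAM J. Matrix Anal. Appl. 40 (2019), 1125--1130.

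\bibitem{NSY} B.~Nachtergaele, R.~Sims and A.~Young, \emph{Quasi-locality bounds for quantum lattice systems. I}, J. Math. Phys. 60 (2019).

\bibitem{PVCW} D.~P\'erez-Garc\'ia, F.~Verstraete, J.~I. Cirac and M.~M. Wolf, \emph{PEPS as unique ground states of local Hamiltonians}, Quantum Inf. Comput. 8 (2008).

\bibitem{SKVZ} R.~Sahay, C.~von Keyserlingk, R.~Verresen and C.~Zhang, \emph{Enforced gaplessness from states with exponentially decaying correlations}, arXiv:2503.01977.

\bibitem{SPWC} M.~Sanz, D.~P\'erez-Garc\'ia, M.~M. Wolf and J.~I. Cirac, \emph{A quantum version of Wielandt's inequality}, IEEE Trans. Inform. Theory 56 (2010).

\bibitem{SPC} N.~Schuch, D.~P\'erez-Garc\'ia and J.~I. Cirac, \emph{Classifying quantum phases using matrix product states and projected entangled pair states}, Phys. Rev. B 84 (2011).

\bibitem{VWPC} F.~Verstraete, M.~M. Wolf, D.~P\'erez-Garc\'ia and J.~I. Cirac, \emph{Criticality, the area law, and the computational power of projected entangled pair states}, Phys. Rev. Lett. 96 (2006).

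\end{thebibliography}

\end{document}
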